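\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bo}{\boldsymbol 0}
\newcommand{\be}{\mathbf e}

\begin{document}

\title{Road traffic in the KPZ class:\\ a short proof of the tail bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the traffic model of Bal\'azs, Bhattacharjee, Das and Harper, each vertex of $\ZZ^2$ sends a car in a random direction along a semi-infinite geodesic of exponential last passage percolation. We give a short proof of their bounds on how far a car may have travelled to reach a vertex, on the number of cars through a vertex, and on the distance to a busy road. The proof also removes the logarithmic factors from the last two. The upper bounds come from a crude random walk estimate, repeated in six independent time slabs. All lower bounds come from one second moment computation. Beyond the basic qualitative facts on semi-infinite geodesics, the only result quoted is that Busemann increments along a down-right path are independent exponential variables.
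\end{abstract}

\section{Introduction}
Most roads are quiet, and a few carry nearly all of the long-distance traffic. Bal\'azs, Bhattacharjee, Das and Harper \cite{BBDH} proposed a model in which this comes about through the merging of optimal routes. Their cars follow geodesics of exponential last passage percolation (LPP). They showed that a given vertex sees a car from distance $n$ or more with probability of order $n^{-1/3}$. Up to logarithms, it sees at least $n^{4/3}$ cars with the same order of probability, and the nearest vertex this busy on a transversal line is about $n^{1/3}$ away.

Their proof draws on two substantial estimates of Bal\'azs, Basu and Bhattacharjee \cite{BBB}. One is a stretched exponential tail for the number of distinct geodesics across a parallelogram. It extends a theorem of Basu, Hoffman and Sly \cite{BHS}, which rests on moderate deviation bounds from integrable probability and the BK inequality. The other controls the overlap of geodesics in different directions. For the lower bounds, \cite{BBDH} combines the two in an inclusion-exclusion over pairs of directions. We use neither estimate.

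Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS} found a more elementary way to see that a vertex rarely lies on a long geodesic: this forces two independent random walks to stay negative. The independence comes from the work of Fan and Sepp\"al\"ainen \cite{FS}, and was extended to general down-right paths by Shen \cite{Shen}. The comparison fails on an exceptional event, and making this event negligible costs a power of $n$ in \cite{BBS}, and a power of $\log n$ in the related polymer estimate of \cite{Shen}.

We apply their comparison without making the exceptional event negligible. This gives a weak, non-integrable tail bound for the number of vertices that geodesics use in the middle of a time slab. However, a geodesic is determined by its endpoints. If many vertices are used at one time, then many are used in \emph{every} earlier slab or in \emph{every} later slab. Disjoint slabs are independent, so three slabs on each side cube the tail bound and make it integrable. A deterministic product bound of the kind used here also appears in Qian \cite[Lemma 3.1]{Qian}, where it is followed by a BK argument.

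For the lower bounds we keep only the cars whose paths are H\"older continuous with exponent $3/5$ in the KPZ scaling. The time that two such cars can spend side by side is bounded deterministically by a function of their directions. The second moment of the traffic then reduces to a one-dimensional integral. H\"older regularity of geodesics is well known; see Hammond and Sarkar \cite{HS} for a sharp version in Poissonian LPP.

The three quantities are treated in the following order:
\begin{enumerate}
\item the longest trip that leads to the origin (Section \ref{sc:depth}, which contains both arguments above);
\item the number of cars that visit the origin (Section \ref{sc:number});
\item the distance from the origin to a busy road (Section \ref{sc:busy}).
\end{enumerate}
From \cite{BBDH} we retain the division of directions into intervals of length of order $n^{-1/3}$, the confinement of cars by planarity, the averaging over $n^{2/3}$ vertices, and the computation of mean traffic by translation invariance. The two standard estimates that we need are proved in the Appendix.

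\section{Model, notations and results}
Let $\{\tau_v\}_{v\in\ZZ^2}$ be i.i.d.\ Exp(1) weights, where Exp($\rho$) is the exponential law of rate $\rho$. For $u\le v$ coordinatewise, $G(u,v)$ is the largest total weight of an up-right path from $u$ to $v$, both endpoints included. The a.s.\ unique maximiser is the \emph{geodesic} from $u$ to $v$. It does not depend on $\tau_u$ or $\tau_v$.

A vertex $v=(v_1,v_2)$ has \emph{time} $\phi(v)=v_1+v_2$ and \emph{position} $x(v)=v_1$. The words left and right refer to position. Let $\cL_t=\{v:\phi(v)=t\}$, so that neighbours on $\cL_t$ differ by $\be=\be_1-\be_2$. For an up-right path $\Gamma$, we write $\Gamma(t)$ for the position of its vertex on $\cL_t$. Two such paths cannot exchange order without meeting.

An infinite up-right path is a \emph{semi-infinite geodesic} if all its finite segments are geodesics. It has \emph{velocity} $s$ if $\Gamma(t)/t\to s$; the angle $\theta$ corresponds to $s=1/(1+\tan\theta)$. For fixed $s\in(0,1)$, almost surely each vertex $u$ starts exactly one semi-infinite geodesic $\Gamma_u^s$ of velocity $s$, and any two of these coalesce \cite{Coupier,FP}. In particular, $\Gamma_u^s$ continues as $\Gamma_z^s$ from each of its vertices $z$. Uniqueness of geodesics also gives \emph{planarity}: if $\phi(u)=\phi(u')$, $x(u)\le x(u')$ and $s\le s'$, then $\Gamma_u^s(t)\le\Gamma_{u'}^{s'}(t)$ for all $t\ge\phi(u)$.

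Fix $\varepsilon\in(0,\frac\pi4)$. In the model of \cite{BBDH}, the vertices receive i.i.d.\ uniform angles from $(\varepsilon,\frac\pi2-\varepsilon)$, independent of the weights. The corresponding velocities $s_u$ have a bounded density, supported in $[2\kappa,1-2\kappa]$ for some $\kappa=\kappa(\varepsilon)>0$. The \emph{car from $u$} follows $\Gamma_u:=\Gamma_u^{s_u}$. By conditioning on the velocities, the almost sure statements above apply to the cars as well.

\subsection{Results}
Constants $c,C>0$ depend only on $\varepsilon$ and may change from line to line. With $\psi(v)=v_1-v_2$, define
\[
\begin{gathered}
N_v:=\#\{u:v\in\Gamma_u\},\qquad N:=N_{\bo},\qquad D:=\sup\{-\phi(u):\bo\in\Gamma_u\},\\
T_n:=\inf\{|\psi(v)|:v\in\cL_0,\ N_v\ge n^{4/3}\}.
\end{gathered}
\]

\begin{theorem}\label{th:D}
For all $n\ge1$,
\[cn^{-1/3}\le\PP(D\ge n)\le Cn^{-1/3}.\]
\end{theorem}

\begin{theorem}\label{th:N}
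For all $n\ge1$,
\[cn^{-1/4}\le\PP(N\ge n)\le Cn^{-1/4}.\]
In particular, $N<\infty$ almost surely.
\end{theorem}

\begin{theorem}\label{th:T}
For all $n\ge1$ and all real $1\le h\le n^{1/3}$,
\[chn^{-1/3}\le\PP(T_n\le h)\le Chn^{-1/3}.\]
\end{theorem}

Theorem \ref{th:D} is \cite[Theorem 2.5]{BBDH}. Theorem \ref{th:N} is \cite[Theorem 2.4]{BBDH} without the factor $\log n$ in the upper bound. Taking $h=\delta n^{1/3}$ in Theorem \ref{th:T} gives $\PP(T_n>\delta n^{1/3})\ge1-C\delta$ and hence $\EE T_n\ge cn^{1/3}$ for large $n$. This is \cite[Theorem 2.6]{BBDH} without its logarithms. Taking $h=n^{1/3}$ gives \cite[Theorem 2.7]{BBDH}, with the constant $\ell_0$ there equal to $1$.

\subsection{Busemann functions and transversal fluctuations}
The \emph{Busemann function} of velocity $s$ is $B^s(u,v):=G(u,z)-G(v,z)$, where $z$ is any common vertex of $\Gamma_u^s$ and $\Gamma_v^s$. It satisfies $B^s(u,v)+B^s(v,y)=B^s(u,y)$, and $B^s(u,v)$ depends only on the weights at vertices that are $\ge u$ or $\ge v$. By definition,
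\begin{equation}\label{eq:recover}
\tau_v\le B^s(v,v+\be_i),\qquad\text{with equality if }v+\be_i\in\Gamma_v^s.
\end{equation}
The following is our only input from exact solvability. See \cite{Sep} for a single velocity, and \cite[Theorem 2.1 and Remark 2.2]{Shen} for the form stated here.

\begin{proposition}\label{pr:buse}
Let $\rho=\rho(s):=\sqrt s/(\sqrt s+\sqrt{1-s})$. Then
\[
B^s(v,v+\be_1)\sim\mathrm{Exp}(\rho),\qquad B^s(v,v+\be_2)\sim\mathrm{Exp}(1-\rho).
\]
If $(y_i)_{i\in\ZZ}$ is a path with steps in $\{\be_1,-\be_2\}$ and $0<s'\le s<1$, then the variables $B^s(y_i,y_{i+1})$, $i<0$, and $B^{s'}(y_i,y_{i+1})$, $i\ge0$, are all mutually independent.
\end{proposition}

The case $s=s'$ implies the usual bound on transversal fluctuations. The Appendix contains the derivation, which is due to Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}.

\begin{proposition}\label{pr:tf}
For $s\in[\kappa,1-\kappa]$, $n\ge1$ and $w>0$,
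\[\PP\bigl(|\Gamma_{\bo}^s(n)-sn|\ge w\bigr)\le C\exp(-cw^3/n^2).\]
\end{proposition}

Rotating the lattice by $180^\circ$ defines backward (down-left) geodesics $\widehat\Gamma_u^s$, with $\widehat\Gamma_u^s(t)/t\to s$ as $t\to-\infty$. Their Busemann function is $\widehat B^s(u,v):=G(z,u)-G(z,v)$ for $z\in\widehat\Gamma_u^s\cap\widehat\Gamma_v^s$. The rotated forms of all the statements above hold for them.

\section{Bounds for the longest trip to the origin}\label{sc:depth}

\subsection{Proof of Theorem \ref{th:D} upper bound}
Fix $s\in[2\kappa,1-2\kappa]$ and call $x(v)-s\phi(v)$ the \emph{offset} of $v$. Let $n$ be large, let $1\le\ell\le n^{1/20}$ be real, and put $w=\ell n^{2/3}$. For $t\in\ZZ$ we define the following.
\begin{itemize}
\item $I_t$ is the set of vertices of $\cL_t$ with offset in $[-w,w]$.
\item $X_t$ is the number of vertices of $I_t$ that lie on a geodesic from a vertex of $I_{t-n}$ to a vertex of $I_{t+n}$.
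\end{itemize}
We start with the weak tail bound, using the random walk comparison of \cite{BBS}.

\begin{lemma}\label{lm:slab}
$\PP(X_t>\ell^{10})\le C\ell^{-7}$.
\end{lemma}

\begin{proof}
Put $s_\pm=s\pm6w/n$; these lie in $[\kappa,1-\kappa]$ as $n$ is large. Let $\mathcal G$ be the event that, for all $y\in\cL_t$ and $y'\in\cL_{t-1}$ with offsets in $[-3w,3w]$,
\begin{itemize}
\item $\Gamma_y^{s_-}$ passes left of $I_{t+n}$, and $\widehat\Gamma_{y'}^{s_+}$ passes left of $I_{t-n}$;
\item $\Gamma_y^{s_+}$ passes right of $I_{t+n}$, and $\widehat\Gamma_{y'}^{s_-}$ passes right of $I_{t-n}$.
\end{itemize}
By planarity, each of the four requirements need only be checked at one extreme starting vertex. A straight line of velocity $s_\pm$ changes its offset by at least $5w$ in $n-1$ steps. So if $\mathcal G$ fails, one of four given geodesics deviates from its straight line by at least $w$. Proposition \ref{pr:tf} gives $\PP(\mathcal G^c)\le Ce^{-c\ell^3}$.

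Fix $v\in I_t$ and $v'\in\{v-\be_1,v-\be_2\}$. For $j\ge0$ set
\[
\begin{aligned}
S_j&=B^{s_-}(v+j\be,v)+\widehat B^{s_+}(v'+j\be,v'),\\
S_j'&=B^{s_+}(v-j\be,v)+\widehat B^{s_-}(v'-j\be,v').
\end{aligned}
\]
Suppose that $\mathcal G$ occurs and that the geodesic from some $a\in I_{t-n}$ to some $b\in I_{t+n}$ uses the edge $(v',v)$. We claim that
\begin{equation}\label{eq:walks}
S_j\le0\quad\text{and}\quad S_j'\le0\qquad\text{for all }1\le j\le w.
\end{equation}
Let $y=v+j\be$ and $y'=v'+j\be$. The path $\Gamma_y^{s_-}$ starts right of $v$ and passes left of $b$, so it meets the geodesic from $v$ to $b$ at a vertex $z$. Let $z'$ be a later vertex of $\Gamma_y^{s_-}\cap\Gamma_v^{s_-}$. Then
\[
G(y,b)-G(v,b)\ge G(y,z)-G(v,z)\ge G(y,z')-G(v,z')=B^{s_-}(y,v).
\]
The first inequality holds because going through $z$ is optimal from $v$ to $b$ and possible from $y$ to $b$. The second holds because it is optimal from $y$ to $z'$ and possible from $v$ to $z'$. In the same way, $G(a,y')-G(a,v')\ge\widehat B^{s_+}(y',v')$. Since $G(a,v')+G(v,b)=G(a,b)$, adding the two bounds gives
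\[
S_j\le G(a,y')+G(y,b)-G(a,b)\le0.
\]
Exchanging left and right gives $S_j'\le0$, which proves \eqref{eq:walks}.

Next we bound the unconditional probability of \eqref{eq:walks}. The $B$ terms depend on weights at times $\ge t$ and the $\widehat B$ terms on weights at times $\le t-1$, so the two families are independent. Apply Proposition \ref{pr:buse} to the staircase that alternates between $\cL_t$ and $\cL_{t+1}$, with $y_0=v$, and apply its rotated form at $v'$. It follows that $S$ and $S'$ are independent random walks. The steps of both have the law of $\zeta_--\zeta_+$, where
\[
\zeta_\pm=\mathrm{Exp}(1-\rho(s_\pm))-\mathrm{Exp}(\rho(s_\pm))
\]
and the four exponential variables are independent. Their rates are bounded away from $0$ and $1$, and $\rho$ is smooth. Hence a step has mean $O(w/n)$ and variance at most $C$, and its negative part has mean at least $c$. By Proposition \ref{pr:walk} and $w^{-1/2}\le w/n$, the probability of \eqref{eq:walks} is at most $C(w/n)^2$.

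There are at most $6w$ choices of $(v',v)$, so $\EE(X_t;\mathcal G)\le Cw^3/n^2=C\ell^3$. By Markov's inequality, $\PP(X_t>\ell^{10})\le C\ell^{-7}+Ce^{-c\ell^3}$.
\end{proof}

Let $V=\{v\in\cL_0:|x(v)|\le n^{2/3}\}$. Call a car \emph{relevant} if it starts at time $-6n$ or earlier, has velocity within $n^{-1/3}$ of $s$, and visits $V$. Let $K$ be the number of vertices of $V$ visited by relevant cars.

\begin{lemma}\label{lm:six}
$\EE K\le C$.
\end{lemma}

\begin{proof}
Let $200\le\ell\le n^{1/20}$. Choose $a_\pm\in\cL_{-6n}$ with offset within $1$ of $\pm w/2$. From each of these two vertices consider the \emph{slow} geodesic, of velocity $s-n^{-1/3}$, and the \emph{fast} one, of velocity $s+n^{-1/3}$. Let $\mathcal H$ be the event that both geodesics from $a_\pm$ have offset within $w/4$ of $\pm w/2$, for both signs and at all times $jn$ with $j=-6,\dots,6$. As $1+12n^{2/3}\le w/8$, Proposition \ref{pr:tf} gives $\PP(\mathcal H^c)\le Ce^{-c\ell^3}$.

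Assume $\mathcal H$. A relevant car crosses $\cL_{-6n}$ to the right of $a_-$, since otherwise it stays weakly left of the fast geodesic from $a_-$ and misses $V$. Likewise it crosses to the left of $a_+$. From then on it stays between the slow geodesic from $a_-$ and the fast geodesic from $a_+$. Thus it visits $I_{jn}$ for all $|j|\le6$, and for $|j|\le5$ its vertex at time $jn$ is one of those counted by $X_{jn}$.

By uniqueness of geodesics, the vertex of a car at time $0$ is determined by its vertices at one earlier and one later time. Therefore, on $\mathcal H$,
\[
K\le X_{-in}\,X_{jn}\qquad\text{for all }i,j\in\{1,3,5\}.
\]
If also $K>\ell^{20}$, then either $X_{-n},X_{-3n},X_{-5n}$ all exceed $\ell^{10}$, or $X_n,X_{3n},X_{5n}$ all do. These variables are independent, because $X_t$ depends only on the weights strictly between $\cL_{t-n}$ and $\cL_{t+n}$. By Lemma \ref{lm:slab},
\[
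\PP(K>\ell^{20})\le Ce^{-c\ell^3}+2(C\ell^{-7})^3\le C\ell^{-21}.
\]
The variable $K$ does not depend on $\ell$, and $K\le|V|\le n$. Hence $\PP(K>k)\le Ck^{-21/20}$ for all $k\ge1$, and this is summable.
\end{proof}

By translation invariance, the probability that $\bo$ is visited by a car that starts at time $-6n$ or earlier with velocity within $n^{-1/3}$ of $s$ equals $\EE K/|V|\le Cn^{-2/3}$. A union bound over $Cn^{1/3}$ values of $s$ gives $\PP(D\ge6n)\le Cn^{-1/3}$ for large $n$. The upper bound for all $n$ follows by monotonicity and by enlarging $C$. \qed

\subsection{Proof of Theorem \ref{th:D} lower bound}
Fix $n\ge1$. Given a constant $M$, call the car from $u$ \emph{regular} if
\begin{equation}\label{eq:regular}
|\Gamma_u(t+r)-\Gamma_u(t)-s_ur|\le Mn^{1/15}r^{3/5}
\end{equation}
whenever $\phi(u)\le t\le t+r\le\phi(u)+2n$. The right-hand side equals $Mn^{2/3}(r/n)^{3/5}$. Any exponent strictly between $1/2$ and $2/3$ would serve in place of $3/5$.

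\begin{lemma}\label{lm:regular}
There is $M=M(\varepsilon)$ such that each car is regular with probability at least $1/2$.
\end{lemma}

\begin{proof}
Take $u=\bo$, condition on $s_{\bo}=s$, and let $A\ge1$. First consider a \emph{dyadic} interval $[t,t+r]\subset[0,2n]$, meaning that $r$ is a power of $2$ that divides $t$. Put $q=n/r\ge1/2$ and $\lambda=An^{1/15}r^{3/5}$, so that $\lambda^3/r^2=A^3q^{1/5}$. Mark at most $Cq$ vertices of $\cL_t$, spaced $\lfloor\lambda\rfloor$ apart, whose positions span $[st-q\lambda,st+q\lambda]$. By Proposition \ref{pr:tf}, outside an event of probability at most
\[
Cq\exp(-cA^3q^{1/5})\le CA^{-1}q^{-2},
\]
we have $|\Gamma_{\bo}(t)-st|\le q\lambda$, and $|\Gamma_y^s(t+r)-x(y)-sr|\le\lambda$ for every marked $y$. The car is then trapped between the geodesics from two neighbouring marks, so
\begin{equation}\label{eq:dyadic}
|\Gamma_{\bo}(t+r)-\Gamma_{\bo}(t)-sr|\le2An^{1/15}r^{3/5}.
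\end{equation}

There are at most $2q$ dyadic intervals of length $r$. Summing over the powers of two $r\le2n$, the probability that \eqref{eq:dyadic} fails for some dyadic interval is at most $CA^{-1}\sum_r r/n\le CA^{-1}$. Fix $A$ so that this is at most $1/2$. Every integer interval splits into dyadic intervals with at most two of each length. Summing \eqref{eq:dyadic} over these gives \eqref{eq:regular} with $M=4A/(1-2^{-3/5})$.
\end{proof}

If the car from $u$ is regular, let $\cP_u$ be the set of the $n$ vertices that it occupies after $n,n+1,\dots,2n-1$ steps. Otherwise let $\cP_u=\emptyset$. Define
\[
R_v:=\#\{u:v\in\cP_u\}.
\]
Then $R_v\le N_v$, and $R_{\bo}>0$ implies $D\ge n$. All three lower bounds follow from the next lemma.

\begin{lemma}\label{lm:moments}
Let $U$ consist of $h$ consecutive vertices of $\cL_0$, where $1\le h\le n^{1/3}$, and let $R=\sum_{v\in U}R_v$. Then
\[
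\EE R\ge hn/2\qquad\text{and}\qquad\EE R^2\le Chn^{7/3}.
\]
\end{lemma}

\begin{proof}
By translation invariance and Lemma \ref{lm:regular},
\begin{equation}\label{eq:transport}
\EE R_v=\sum_u\PP(v\in\cP_u)=\sum_u\PP(v-u\in\cP_{\bo})=\EE|\cP_{\bo}|\ge n/2.
\end{equation}
For the second moment, translate each pair of cars so that the first starts at $\bo$:
\[
\EE R^2\le h\sum_{|j|<h}\EE(R_{\bo}R_{j\be})
=h\sum_{u,v}\sum_{|j|<h}\PP(v\in\cP_{\bo},\ v+j\be\in\cP_u)=h\sum_u\EE m_u.
\]
Here $m_u\le n$ is the number of times $t$ at which both $\cP_{\bo}$ and $\cP_u$ meet $\cL_t$ and $|\Gamma_{\bo}(t)-\Gamma_u(t)|<h$.

Let $u\ne\bo$ and $\delta=|s_u-s_{\bo}|$. Suppose that $m_u>0$, so that both cars are regular. Applying \eqref{eq:regular} to each car, from its start up to a time counted by $m_u$, shows that
\[
|\phi(u)|<n\qquad\text{and}\qquad|x(u)-s_{\bo}\phi(u)|\le2n\delta+Cn^{2/3}.
\]
For given values of $s_{\bo}$ and $\delta$, at most $Cn(n\delta+n^{2/3})$ vertices $u$ satisfy these conditions. Now let $t$ and $t+r$ be the first and last times counted by $m_u$. Applying \eqref{eq:regular} to each car between these times gives $\delta r\le2h+2Mn^{1/15}r^{3/5}$. One of the two terms on the right is at least $\delta r/2$, so
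\[
m_u\le r+1\le C\bigl(h\delta^{-1}+n^{1/6}\delta^{-5/2}\bigr).
\]

Given $s_{\bo}$, the variable $\delta$ has density at most $C$ on $(0,1)$. We use $m_u\le n$ when $\delta\le n^{-1/3}$ and the last display otherwise. Including the term $u=\bo$, this gives
\[
\begin{aligned}
\sum_u\EE m_u&\le n+C\int_0^{n^{-1/3}}n^{5/3}\cdot n\,\mathrm d\delta
+C\int_{n^{-1/3}}^1n^2\delta\bigl(h\delta^{-1}+n^{1/6}\delta^{-5/2}\bigr)\,\mathrm d\delta\\
&\le C(n^{7/3}+n^2h)\le Cn^{7/3}.
\end{aligned}
\]
This proves the lemma.
\end{proof}

Taking $U=\{\bo\}$, the Cauchy--Schwarz inequality gives
\[
\PP(D\ge n)\ge\PP(R>0)\ge\frac{(\EE R)^2}{\EE R^2}\ge cn^{-1/3},
\]
which completes the proof of Theorem \ref{th:D}. \qed

\section{Bounds for the traffic through the origin}\label{sc:number}

\subsection{Proof of Theorem \ref{th:N} upper bound}
Let $k=\lceil n^{3/4}\rceil$, and let $N'$ count the cars that reach $\bo$ in fewer than $k$ steps. The computation in \eqref{eq:transport} gives $\EE N'=k$, as in \cite[Theorem 2.2]{BBDH}. Since $N=N'$ when $D<k$, Theorem \ref{th:D} and Markov's inequality give
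\[
\PP(N\ge n)\le\PP(D\ge k)+\PP(N'\ge n)\le Ck^{-1/3}+k/n\le Cn^{-1/4},
\]
as required. \qed

\subsection{Proof of Theorem \ref{th:N} lower bound}
We prove a bound for intervals, which will be used again in Section \ref{sc:busy}.

\begin{lemma}\label{lm:busy}
There is $\alpha=\alpha(\varepsilon)\in(0,1)$ such that, for all $n$, $h$ and $U$ as in Lemma \ref{lm:moments},
\[
\PP\Bigl(\max_{v\in U}N_v\ge\alpha n^{4/3}\Bigr)\ge chn^{-1/3}.
\]
\end{lemma}

\begin{proof}
Denote the event by $\mathcal B$. On its complement, $R_v<\alpha n^{4/3}$ for every $v\in U$. So Theorem \ref{th:D} gives
\[
\EE(R;\mathcal B^c)\le\alpha n^{4/3}\sum_{v\in U}\PP(R_v>0)\le\alpha n^{4/3}h\,\PP(D\ge n)\le hn/4
\]
if $\alpha$ is small enough. By Lemma \ref{lm:moments} and the Cauchy--Schwarz inequality,
\[
(hn/4)^2\le\bigl(\EE(R;\mathcal B)\bigr)^2\le Chn^{7/3}\,\PP(\mathcal B).\qedhere
\]
\end{proof}

Apply the lemma with $U=\{\bo\}$ and with $\lceil(n/\alpha)^{3/4}\rceil$ in place of $n$. This gives $\PP(N\ge n)\ge cn^{-1/4}$. \qed

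\section{Distance to a busy road}\label{sc:busy}

\subsection{Proof of Theorem \ref{th:T}}
The set $\{v\in\cL_0:|\psi(v)|\le h\}$ consists of $2\lfloor h/2\rfloor+1$ consecutive vertices, and this number lies between $\lfloor h\rfloor$ and $2h$. Theorem \ref{th:N} and a union bound give
\[
\PP(T_n\le h)\le2h\,\PP(N\ge n^{4/3})\le Chn^{-1/3}.
\]
For the lower bound, apply Lemma \ref{lm:busy} to $\lfloor h\rfloor$ consecutive vertices of this set, with $\lceil\alpha^{-3/4}n\rceil\ge n$ in place of $n$. \qed

\section*{Appendix: Two standard estimates}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The first is a classical bound on the probability that a random walk stays below zero. We write $\xi^-=\max(-\xi,0)$.

\begin{proposition}\label{pr:walk}
Let $S$ be a random walk from $0$ whose i.i.d.\ steps are distributed as $\xi$, with mean $\mu$, variance $\sigma^2$ and $\EE\xi^->0$. Then, for $m\ge1$,
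\[
p_m:=\PP(S_1\le0,\dots,S_m\le0)\le\frac{|\mu|+2\sigma m^{-1/2}}{\EE\xi^-}.
\]
\end{proposition}

\begin{proof}
Put $p_0=1$. Reversing the first $j$ steps shows that $p_j=\PP(S_j=\min_{0\le i\le j}S_i)$. On this event, the next step lowers the running minimum by an independent copy of $\xi^-$. As $p_j$ is nonincreasing,
\[
mp_m\,\EE\xi^-\le\sum_{j=0}^{m-1}p_j\,\EE\xi^-\le-\EE\min_{0\le i\le m}S_i\le|\mu|m+2\sigma\sqrt m,
\]
where the last step is Doob's $L^2$ inequality.
\end{proof}

The second is the transversal fluctuation bound, by the argument of \cite{EJS}.

\begin{proof}[Proof of Proposition \ref{pr:tf}]
By reflection in the diagonal, it suffices to bound the probability of $\mathcal E=\{\Gamma_{\bo}^s(n)\le sn-w\}$. We may assume $2\le w\le sn$. Put $a=\lfloor sn-w\rfloor+1$, $b=n-a$, $z=(a,b)$ and $\rho=\rho(s)$. Then $a,b\ge1$ and $a\le sn-w/2$.

Change the weights on two sides of the rectangle with corners $\bo$ and $z$. A north vertex $y=(i,b)$, $0\le i<a$, gets weight $B^s(y,y+\be_1)$. An east vertex $y=(a,j)$, $0\le j<b$, gets weight $B^s(y,y+\be_2)$. The corner $z$ gets weight $0$. The new weights do not depend on the unchanged weights of the rectangle, so by Proposition \ref{pr:buse} all weights in the rectangle are independent. By \eqref{eq:recover} and additivity, every path from $\bo$ to $z$ now has weight at most $B^s(\bo,z)$. Equality holds for the path that follows $\Gamma_{\bo}^s$ until it reaches one of the two sides, and then follows that side. On $\mathcal E$, this is the north side.

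For $p,q\in(0,1)$, multiply the north weights by $\rho/p$ and the east weights by $(1-\rho)/(1-q)$, so that their rates become $p$ and $1-q$. Let $L(p,q)$ be the resulting last passage time from $\bo$ to $z$, and let $\Sigma$ be the sum of the north weights. If $p=q=\rho$, then $L-\Sigma=B^s(\bo,b\be_2)$ is a sum of $b$ independent $\mathrm{Exp}(1-q)$ variables. The same description of the law of $L-\Sigma$ holds whenever $p=q$, since the rectangle can be built from any velocity. Changing the north rate from $q$ to $p$ has likelihood ratio $(p/q)^ae^{-(p-q)\Sigma}$. Hence
\begin{equation}\label{eq:mgf}
\EE e^{(p-q)L(p,q)}=\Bigl(\frac pq\Bigr)^a\Bigl(\frac{1-q}{1-p}\Bigr)^b.
\end{equation}

Let $0<\eta\le\rho/4$ and $p=\rho-\eta$. Passing from $(\rho,\rho)$ to $(p,p+\eta)$ increases the north weights and changes nothing else. So on $\mathcal E$, the value $L(p,p+\eta)$ is still attained by a path along the north side. Such a path collects no east weight, and therefore $L(p,p+\eta)\le L(p,p-\eta)$ on $\mathcal E$. Markov's inequality, the Cauchy--Schwarz inequality and \eqref{eq:mgf} now give
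\[
\begin{aligned}
\PP(\mathcal E)^2&\le\EE e^{\eta L(p,p-\eta)}\;\EE e^{-\eta L(p,p+\eta)}
=\Bigl(1+\frac{\eta^2}{p^2-\eta^2}\Bigr)^a\Bigl(1-\frac{\eta^2}{(1-p)^2}\Bigr)^b\\
&\le\exp\Bigl(\eta^2\Bigl[\frac a{p^2-\eta^2}-\frac b{(1-p)^2}\Bigr]\Bigr).
\end{aligned}
\]
We have $s/\rho^2=(1-s)/(1-\rho)^2$, $a\le sn-w/2$ and $b\ge(1-s)n+w/2$. The square bracket is thus at most $-w$ at $\eta=0$, and at most $-w+Cn\eta$ for $\eta\le\rho/4$. Taking $\eta$ to be a small constant multiple of $w/n$ gives $\PP(\mathcal E)\le\exp(-cw^3/n^2)$.
\end{proof}

\end{document}
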